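\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of existence, uniqueness and monotonicity\\ for the generalized Ginzburg--Landau profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ignat, Nguyen, Slastikov and Zarnescu proved that, for a general nonlinearity $F$, the problem
$u''+\frac pr u'-\frac q{r^2}u=F(u)$, $u(0)=0$, $u(R)=s_+$,
has exactly one non-negative solution, and that this solution is increasing. We give an elementary proof of the full theorem in about two pages. The greatest subsolution is automatically an increasing solution. Comparing any other solution with it at equal heights reduces uniqueness to a first-order linear differential inequality. No asymptotic expansion, sliding argument or energy functional is needed. A short supplement shows that the hypothesis $F'(s_+)>0$ can be dropped.
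\end{abstract}

\section{Introduction}

Let $p\in\R$, $q>0$, $s_+>0$ and $0<R\le\infty$. We consider
\begin{equation}\label{eq:r}
u''+\frac pr\,u'-\frac q{r^2}\,u=F(u)\quad\text{in }(0,R),\qquad u(0)=0,\quad u(R)=s_+ .
\end{equation}
Solutions belong to $C^2(0,R)$, and boundary values are understood as limits. We assume that $F\in C^1(\R)$ and
\begin{equation}\label{eq:F}
F(0)=F(s_+)=0,\qquad F<0\ \text{ on }(0,s_+),\qquad F\ge0\ \text{ on }(s_+,\infty).
\end{equation}
Examples are the profiles of Ginzburg--Landau vortices and of the Landau--de Gennes melting hedgehog. The following is the main theorem of Ignat, Nguyen, Slastikov and Zarnescu \cite[Theorem~1.1]{INSZ}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:F} and $F'(s_+)>0$. Then \eqref{eq:r} has exactly one non-negative solution, and this solution is strictly increasing.
\end{theorem}

\paragraph{Previous results.}
For $F(u)=u^3-u$, the planar vortex profile was treated by Herv\'e and Herv\'e \cite{HH} and by Chen, Elliott and Qi \cite{CEQ}, and its higher-dimensional analogue by Farina and Guedda \cite{FG}. Aguareles and Baldom\'a \cite{AB} treated general nonlinearities for $p=1$. Lamy \cite{La} proved monotonicity and uniqueness of the energy-minimizing hedgehog profile in a ball. After \cite{INSZ}, Ignat and Nguyen \cite[Theorem~2.1]{IN} gave another proof for $R<\infty$ and $p=q=N-1$, with $N\ge2$ an integer. It allows $F'(s_+)=0$, but assumes a convexity condition which makes $F(u)/u$ non-decreasing. Monotonicity of $F(u)/u$ also underlies the classical uniqueness argument of Brezis and Oswald \cite{BO}. It is not available under \eqref{eq:F}, and this is the main difficulty. To my knowledge, the proof in \cite{INSZ} is the only previous proof of Theorem~\ref{thm:main} in full generality.

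\paragraph{What is new.}
Section~\ref{sec:proof} proves Theorem~\ref{thm:main} for all $p\in\R$, $q>0$ and $R\le\infty$. It uses only calculus, the existence and uniqueness theorem for initial value problems, and the Arzel\`a--Ascoli theorem. The key point is identity \eqref{eq:key}, which shows that the ratio of the radii at which two solutions reach the same height is monotone. The table compares the two proofs.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.15\textwidth}p{0.44\textwidth}p{0.31\textwidth}}
\hline
 & Proof in \cite{INSZ} & Present proof\\
\hline
Existence & Weighted minimization, a limit $R\to\infty$ with three cases for $p$, and an energy argument (\S\S2.1, 2.3) & One monotone iteration and one explicit subsolution\\
Monotonicity & Deduced from the comparison principles (\S3.1) & Immediate from maximality\\
Comparison & Sliding method (\S3.1) & The identity \eqref{eq:key}\\
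At $r=0$ & Fuchsian asymptotics, a singular maximum principle and a singular Hopf lemma (\S2.2, Appendix~B) & Boundedness of the solution\\
At $r=\infty$ & The expansion $u=s_+-\beta r^{-2}+o(r^{-2})$, proved with barriers (\S2.4) & The boundary condition and an integration by parts\\
\hline
\end{tabular}
\end{center}

The method also gives a stronger statement, which appears to be new in this generality. It is proved in Section~\ref{sec:deg} and is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:deg}
Theorem~\ref{thm:main} remains true without the hypothesis $F'(s_+)>0$.
\end{theorem}

\paragraph{Sources of ideas.}
Monotone iteration is classical; see Amann \cite{Am} and Sattinger \cite{Sa}. The fact that dilating a solution produces a sub- or supersolution is also the starting point of the sliding argument in \cite{INSZ}. Comparing slopes at equal heights is a familiar device for travelling fronts (Fife and McLeod \cite{FM}) and radial ground states (Peletier and Serrin \cite{PS}). No result from these papers is used below.

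\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Divide $u$ by $s_+$ and use the variable $t=\log r$. Put
\[
a=p-1,\qquad b=\log R\le\infty,\qquad I=(-\infty,b),\qquad f(s)=-F(s_+s)/s_+ .
\]
Then \eqref{eq:r} becomes
\begin{equation}\label{eq:t}
Lu:=-u''-au'+qu=e^{2t}f(u)\quad\text{in }I,\qquad u(-\infty)=0,\quad u(b)=1 .
\end{equation}
Here $f(0)=f(1)=0$, $f>0$ on $(0,1)$, $f\le0$ on $[1,\infty)$ and $f'(1)<0$. Let $K=\max_{[0,1]}|f'|$. We use three elementary facts.

\medskip\noindent
\textbf{(A)} \emph{Let $M=L+Ke^{2t}$. If $Mz\ge0$ on a bounded open interval and $\liminf z\ge0$ at both ends, then $z\ge0$.}

Indeed, $Mz<0$ at a negative minimum. It follows that the linear Dirichlet problem for $M$ on a bounded interval has trivial kernel, and so is uniquely solvable.

\medskip\noindent
\textbf{(B)} \emph{If a $C^2$ function $z$ has a finite limit $\ell$ at $+\infty$ or at $-\infty$, then $Lz\to q\ell$ along some sequence tending to that end.}

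Fix $\eta\in C_c^\infty(0,1)$ with $\eta\ge0$ and $\int\eta=1$. Integration by parts gives
\[
\int (Lz)(t+s)\,\eta(s)\,ds=\int z(t+s)\,(-\eta''+a\eta'+q\eta)(s)\,ds\longrightarrow q\ell ,
\]
and the left side is a value taken by $Lz$ on $[t,t+1]$.

\medskip\noindent
\textbf{(C)} \emph{Every non-negative solution $v$ of \eqref{eq:t} satisfies $0<v<1$ in $I$.}

At a zero of $v$ we would also have $v'=0$, which forces $v\equiv0$. If $v\ge1$ somewhere, then $v$ has an interior maximum of value at least $1$, and there $Lv\ge q>0\ge e^{2t}f(v)$.

\subsection*{Step 1. The greatest subsolution}

Call $\varphi\in C^2(I)$ a \emph{subsolution} if $0\le\varphi\le1$ and $L\varphi\le e^{2t}f(\varphi)$. No boundary condition is imposed, and $0$ is a subsolution. We construct a solution $u:I\to[0,1]$ of the differential equation in \eqref{eq:t} that lies above every subsolution.

The function $g(s)=f(s)+Ks$ is non-decreasing on $[0,1]$. Let $J_n=(b-n,b)$ if $b<\infty$, and $J_n=(-n,n)$ if $b=\infty$. Starting from $w_0\equiv1$, define continuous functions $w_n$ on $\R$ by
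\[
Mw_n=e^{2t}g(w_{n-1})\ \text{ in }J_n,\qquad w_n=1\ \text{ outside }J_n .
\]
By induction, $\varphi\le w_n\le w_{n-1}\le1$ in $I$ for every subsolution $\varphi$. Indeed, the induction hypothesis gives
\[
M\varphi\le e^{2t}g(\varphi)\le Mw_n\le e^{2t}g(1)\le M1\quad\text{in }J_n,
\]
so $\varphi\le w_n\le1$ by (A). For $n\ge2$ it also gives $Mw_n\le Mw_{n-1}$ in $J_{n-1}$, while $w_n\le1=w_{n-1}$ outside $J_{n-1}$. So $w_n\le w_{n-1}$ by (A).

Let $u=\lim w_n$. On each $\overline{J_m}$, the functions $w_n$ and $w_n''+aw_n'$, $n\ge m$, are uniformly bounded. By the mean value theorem and one integration, so are $w_n'$ and $w_n''$. Hence $w_n\to u$ in $C^1(\overline{J_m})$ by the Arzel\`a--Ascoli theorem, and then in $C^2(\overline{J_m})$ by the equation. Thus $Lu=e^{2t}f(u)$ in $I$, and $\varphi\le u\le1$ for every subsolution $\varphi$. Moreover $u(b)=1$ if $b<\infty$.

\subsection*{Step 2. It is an increasing solution of \eqref{eq:t}}

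For $h>0$, the translate $u_h=u(\cdot-h)$ satisfies
\begin{equation}\label{eq:shift}
Lu_h=e^{-2h}e^{2t}f(u_h).
\end{equation}
So $u_h$ is a subsolution, and therefore $u_h\le u$. This says that $u$ is non-decreasing. In particular $u(-\infty)$ exists. Since $Lu\to0$ at $-\infty$, (B) gives $u(-\infty)=0$.

Suppose $b=\infty$, and let $\ell=u(\infty)$. By (B), $e^{2t}f(u)$ is bounded along a sequence tending to $\infty$, so $f(\ell)=0$. To conclude that $\ell=1$, it suffices to find one positive subsolution. Choose $m>0$ with $m^2+am>q$, and put $\psi(t)=1/(2+e^{-mt})$. As $t\to-\infty$ we have $L\psi/\psi\to q-am-m^2<0$, so $L\psi\le0$ on some half-line $(-\infty,t_0]$. On $[t_0,\infty)$, $L\psi$ is bounded and $e^{2t}f(\psi)$ has a positive lower bound. Hence $L\psi\le e^{2(t+h)}f(\psi)$ on $\R$ for large $h$, and $\psi(\cdot-h)$ is a positive subsolution.

Thus $u$ solves \eqref{eq:t} for every $b\le\infty$, and $0<u<1$ by (C). A zero of $u'$ would be a minimum of $u'$, so $u''=0$ and $u'''\ge0$ there. But differentiating the equation gives $u'''=-2e^{2t}f(u)<0$ at such a point. Hence $u'>0$, and $u$ is a $C^2$ diffeomorphism from $I$ onto $(0,1)$.

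\subsection*{Step 3. The lag of any other solution is non-decreasing}

Let $v$ be any non-negative solution of \eqref{eq:t}; we do not assume that it is monotone. By (C) it is a subsolution, so $0<v\le u$. With $\sigma=u^{-1}\circ v$ we therefore have
\[
v(t)=u(\sigma(t)),\qquad\sigma(t)\le t .
\]
We call $t-\sigma(t)\ge0$ the \emph{lag}. To show that it is non-decreasing, we prove that the difference of slopes at equal heights,
\[
d:=u'(\sigma)-v'=(1-\sigma')\,u'(\sigma),
\]
is non-negative. Substitute the equations for $u$ and $v$ into $d'=\sigma'u''(\sigma)-v''$. The terms containing $a$ cancel because $\sigma'u'(\sigma)=v'$, and we are left with
\[
d'=\sigma'\bigl(qv-e^{2\sigma}f(v)\bigr)-\bigl(qv-e^{2t}f(v)\bigr).
\]
Equivalently,
\begin{equation}\label{eq:key}
\boxed{\;d'+kd=(e^{2t}-e^{2\sigma})f(v)\ge0\;}
\qquad\text{where }\ k=\frac{qv-e^{2\sigma}f(v)}{u'(\sigma)} .
\end{equation}
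Since $f(v)\le Kv$ and $\sigma\le t$, we have $k\ge0$ near $-\infty$.

Suppose $d(t_0)<0$ for some $t_0$. By \eqref{eq:key}, $d\exp(\int_{t_0}^tk)$ is non-decreasing, so $d<0$ on $(-\infty,t_0]$. Hence $d'\ge-kd\ge0$ on some half-line $(-\infty,t_1]$ with $t_1\le t_0$. On this half-line
\[
v'>-d\ge-d(t_1)>0,
\]
which is impossible because $v$ is bounded. So $d\ge0$, and the lag is non-decreasing.

\subsection*{Step 4. The lag is zero}

If $b<\infty$, then $v(b)=1$ gives $\sigma(t)\to b$ as $t\to b$. The lag is then non-negative, non-decreasing and tends to $0$. So it vanishes, and $v=u$.

If $b=\infty$ and $v\not\equiv u$, there is $h>0$ such that
\begin{equation}\label{eq:lag}
t-\sigma(t)\ge h\quad\text{for all large }t .
\end{equation}
For such $t$ we have $v\le u_h<1$. Now $v\to1$, and $f$ is decreasing near $1$ because $f'(1)<0$. So by \eqref{eq:shift}, for all large $t$,
\[
L(v-e^{2h}u_h)=e^{2t}\bigl(f(v)-f(u_h)\bigr)\ge0 .
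\]
But $v-e^{2h}u_h\to1-e^{2h}<0$, which contradicts (B). Hence $v=u$, and Theorem~\ref{thm:main} is proved.\qed

\section{Supplement: proof of Theorem~\ref{thm:deg}}\label{sec:deg}

The hypothesis $f'(1)<0$ was used only to rule out \eqref{eq:lag} when $b=\infty$. We now rule out \eqref{eq:lag} without it. Note that $f$ may fail to be monotone in every left neighbourhood of $1$.

First, $u'\to0$ at $+\infty$. Indeed, $(u'+au)'\le q$. Integrating from $s$ to $t$ and averaging over $s\in(t-\varepsilon,t)$ gives
\[
0<u'(t)\le(\varepsilon^{-1}+|a|)\bigl(u(t)-u(t-\varepsilon)\bigr)+q\varepsilon .
\]
Let $t\to\infty$ and then $\varepsilon\to0$.

Assume \eqref{eq:lag}. Put $\lambda=e^{2h}>1$ and $c=(\lambda-1)q>0$, and define the $C^1$ functions
\[
\Phi(s)=\lambda\,u'\bigl(u^{-1}(s)\bigr)^2+c(1-s)\quad(0<s<1),
\qquad Z=\Phi(v)-\max(v',0)^2 .
\]
Step 3 gives $v'\le u'(\sigma)$, so $0<Z\le\Phi(v)$. In particular $Z\to0$ at $+\infty$. At points where $v'\ge0$ we have
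\[
Z'=v'\,\bigl(2\lambda u''(\sigma)-2v''-c\bigr).
\]
At such points, if $t$ is large, the equations and \eqref{eq:lag} give
\[
\lambda u''(\sigma)-v''=cv+a\bigl(v'-\lambda u'(\sigma)\bigr)+(e^{2t}-\lambda e^{2\sigma})f(v)
\ge cv-|a|\lambda u'(\sigma)\ge\frac c2 .
\]
So there is $T$ such that
\begin{equation}\label{eq:impl}
t\ge T\ \text{ and }\ Z'(t)<0\quad\Longrightarrow\quad v'(t)<0 .
\end{equation}

Choose $T_1>T$ such that $v>v(T)$ on $[T_1,\infty)$, and choose $0<\mu<\min_{[T,T_1]}Z$. Since $Z\to0$, for small $\varepsilon>0$ the function $Z(t)+\varepsilon(t-T)$ takes the value $\mu$ on $[T,\infty)$. Let $t_1$ be the first point where it does. Then
\[
t_1>T_1,\qquad Z'(t_1)\le-\varepsilon,\qquad Z>Z(t_1)\ \text{ on }[T,t_1).
\]
By \eqref{eq:impl}, $v'(t_1)<0$. Thus $Z(t_1)=\Phi(v(t_1))$, and $v>v(t_1)$ just before $t_1$. As $v(T)<v(t_1)$, there is $t\in(T,t_1)$ with $v(t)=v(t_1)$. At this point
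\[
Z(t)\le\Phi(v(t))=\Phi(v(t_1))=Z(t_1),
\]
a contradiction.\qed

\end{document}
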